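\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\bL}{\overline{\Lambda}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\small

\title{\bf The optimal transport-entropy inequality for log-concave measures at a positive noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize The infimum convolution conjecture of Lata{\l}a and Wojtaszczyk predicts that a perturbation of relative entropy $p$ of a log-concave measure $\mu$ can be carried back to $\mu$ by a displacement of bounded $Z_p(\mu)$-norm. We prove this for the conditional expectation of the displacement given a noisy copy of the starting point, obtained by running the Ornstein--Uhlenbeck process of $\mu$ for a time $t>0$. The cost is the conjectured one, and the constant depends on neither the dimension nor the measure. It is of order $1/t$, so the conjecture itself is not settled. The main step is an exponential decoupling inequality for the second differences of the moment potential of $\mu$.
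\end{abstract}

\section{Introduction}

This note concerns the extent to which the $L_p$-centroid bodies of a log-concave measure control its concentration properties. For a centered log-concave probability measure $\mu$ on $\R^n$, these bodies and the logarithmic Laplace transform are given by
\begin{equation*}
h_{Z_p(\mu)}(\theta)=\Bigl(\int|\langle x,\theta\rangle|^p\,d\mu(x)\Bigr)^{1/p},
\qquad
\Lambda_\mu(\theta)=\log\int e^{\langle x,\theta\rangle}\,d\mu(x).
\end{equation*}
Paouris \cite{Pa}, Klartag and E.~Milman \cite{KM} and Vritsiou \cite{Vr} studied the size of $Z_p(\mu)$, the last two papers with the hyperplane conjecture in view. That conjecture was proved by Klartag and Lehec \cite{KL}, so the volume radius of $Z_p(\mu)$ is now known up to absolute constants for all $p\ls n$.

The role of the \emph{shape} of these bodies is the subject of a conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}. It asserts that, for even log-concave $\mu$ and $p\gr2$,
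\begin{equation*}
\mu(A)\gr\tfrac12\quad\Longrightarrow\quad\mu\bigl(A+CZ_p(\mu)\bigr)\gr1-e^{-p}\bigl(1-\mu(A)\bigr).
\end{equation*}
By \cite{LW} and the usual duality (see \cite{GL}), an equivalent form is the following: every probability measure $\nu$ admits a coupling $(X,X')$, with $X\sim\nu$ and $X'\sim\mu$, such that
\begin{equation}\label{eq:conj}
\E\,\Lambda_\mu^*\Bigl(\frac{X-X'}{C}\Bigr)\ls H(\nu|\mu).
\end{equation}
Here $H$ is the relative entropy, $^*$ is the Legendre transform, and $C$ is an absolute constant. Up to dilation, no larger convex cost is possible.

Several consequences of (\ref{eq:conj}) have recently been established by different methods. They include the Kannan--Lov\'asz--Simonovits conjecture (\cite{BKL}, \cite{SZ}, \cite{BK}, and \cite{EM} for a proof by the moment map), the logarithmic Sobolev inequality for subgaussian log-concave measures \cite{OAI}, and the comparison of weak and strong moments \cite{Zh}. The first two measure displacements in a Euclidean norm, while the third concerns the moments of norms. We prove a dimension-free inequality which has the cost of (\ref{eq:conj}) and holds for every $\nu$, but in which the displacement is averaged over a small amount of noise.

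\medskip

To describe the noise, call $\mu=e^{-V}dx$ \emph{regular} if it is centered, $V$ is smooth, and $aI\ls D^2V\ls bI$ for some $0<a\ls b<\infty$. Every centered log-concave measure is a limit of regular ones, and $a,b$ will not enter our estimates. By a theorem of Cordero-Erausquin and Klartag \cite{CEK}, there is a convex function $\varphi$, the moment potential of $\mu$, such that $\nabla\varphi$ pushes the probability measure $m:=e^{-\varphi}dy$ forward to $\mu$. Set $\tau:=D^2\varphi$. We identify functions of $y$ with functions of $x=\nabla\varphi(y)$. The process
\begin{equation}\label{eq:OU}
dX_t=-X_t\,dt+\sqrt{2\tau(X_t)}\,dB_t
\end{equation}
is reversible with respect to $\mu$, and we write $P_t$ for its semigroup, acting coordinatewise on vector fields. When $\mu$ is Gaussian, (\ref{eq:OU}) is the classical Ornstein--Uhlenbeck process.

We do not assume that $\mu$ is even, and so we work with
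\begin{equation*}
\bL(\theta):=\max\{\Lambda_\mu(\theta),\Lambda_\mu(-\theta)\}.
\end{equation*}

\begin{theorem}\label{th:main}
Let $\mu$ be a regular measure on $\R^n$ and let $H(\nu|\mu)<\infty$. There is a map $S$ pushing $\nu$ forward to $\mu$ with the following property. If $X\sim\nu$, $X'=S(X)$, and $(X_t)$ is the process {\rm(\ref{eq:OU})} started at $X$, then for every $t\in(0,1]$
\begin{equation}\label{eq:main}
\E\,\bL^*\Bigl(\frac{t}{36}\,\E\bigl[X-X'\,\big|\,X_t\bigr]\Bigr)\ls H(\nu|\mu).
\end{equation}
In particular, if $p\gr1$ and $H(\nu|\mu)\ls p$, then
\begin{equation}\label{eq:mainZp}
\E\,\bigl\|\E[X-X'\,|\,X_t]\bigr\|_{Z_p(\mu)}\ls\frac Ct,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{remark*}
The conditional expectation in (\ref{eq:main}) tends to $X-X'$ as $t\to0$, but our constant degenerates in this limit. Thus Theorem \ref{th:main} falls short of (\ref{eq:conj}). On the other hand, $X_t$ is far from being a coarse observation of $X$. Already for $\nu=\mu$ Gaussian, their mutual information is of order $n\log(e/t)$, so an entropy argument alone gives (\ref{eq:mainZp}) only when $p$ is at least of the order of $n$. We will see in Section 4 that the case $t=1$ contains the thin-shell theorem.
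\end{remark*}

Theorem \ref{th:main} is deduced from an estimate for the second differences
\begin{equation*}
\Delta(y,\theta):=\varphi(y+\theta)+\varphi(y-\theta)-2\varphi(y)\gr0 .
\end{equation*}
For a fixed $\theta$, it is easy to bound $\Delta(\cdot,\theta)$ in terms of $\bL$. The difficulty is that we need $\theta$ to depend on $y$, and then $\theta$ may follow the directions in which $\tau(y)$ is large. The next theorem limits what a smoothed vector field can gain in this way.

\begin{theorem}\label{th:dec}
Let $\mu$ be regular and let $t\in(0,1]$. For all bounded measurable $\Theta:\R^n\to\R^n$ and $g:\R^n\to\R$,
\begin{equation}\label{eq:dec}
\int\exp\Bigl(\frac{t}{4e}\,\Delta\bigl(y,P_t\Theta(y)\bigr)-P_tg(y)\Bigr)dm(y)
\ls\iint\exp\bigl(\Delta(y,\Theta(z))-g(z)\bigr)\,dm(y)\,dm(z).
\end{equation}
\end{theorem}

On the right-hand side of (\ref{eq:dec}) the point and the direction are independent. The closest earlier result that we know of is the key inequality of \cite{EM}, which bounds $\tau$ as a quadratic form on $L_2(m)$ and builds on \cite{CK} and \cite{Le}. Theorem \ref{th:dec} is a non-linear counterpart of it, for smoothed fields. It holds at the level of exponential moments and involves no Euclidean structure, and this is what allows us to reach the bodies $Z_p(\mu)$.

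Our proof borrows from two classical sources. Comparing the Monge--Amp\`ere equation at the three points $y$ and $y\pm\theta$, for a fixed $\theta$, is Caffarelli's method \cite{Ca}, applied to the moment map by Klartag \cite{Kl}. The interpolation between correlated and independent points is in the spirit of Neveu's proof of hypercontractivity \cite{Ne}. The new point is that Caffarelli's inequality remains true when $\theta$ moves as a martingale whose correlation with $y$ is at most $1/2$, and that this much correlation suffices to make $\theta$ independent of $y$ in finite time.

We also obtain a logarithmic Sobolev inequality in which the local geometry of $\mu$ acts only on the high-frequency part of the gradient.

\begin{proposition}\label{prop:LSI}
Let $\mu$ be regular, and let $f$ be a smooth Lipschitz function such that $\nu=e^f\mu$ is a probability measure. Then, for every $t\in(0,1]$,
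\begin{equation*}
H(\nu|\mu)\ls\frac12\int P_t\Bigl[\bL\Bigl(\frac{144}{t}\nabla f\Bigr)\Bigr]d\nu
+\frac12\int\Delta\bigl(\,\cdot\,,4(\nabla f-P_t\nabla f)\bigr)\,d\nu,
\end{equation*}
where $\nabla f$ is the gradient in the variable $x$.
\end{proposition}

Section 2 lists the facts that we quote. Theorems \ref{th:dec} and \ref{th:main} are proved in Section 3. Section 4 contains the proof of Proposition \ref{prop:LSI} and some comments on the strength and the limits of the method.

\section{Background material}

\subsection{Notation and preliminaries}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm HS}$ for the operator and Hilbert--Schmidt norms. The letter $C$ denotes absolute constants, and $\simeq$ means equivalence up to such constants. Constants written $C_0$ may depend on all the data; they serve only to justify limits and integrations by parts.

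We use the entropy inequality
\begin{equation}\label{eq:Gibbs}
\int U\,d\rho\ls H(\rho|m)+\log\int e^U\,dm
\end{equation}
for bounded $U$, and the inequality
\begin{equation}\label{eq:AMGM}
\tr A\gr n+\log\det A
\end{equation}
for $n\times n$ matrices with positive eigenvalues, such as products of two positive definite matrices. By \cite[Lemma 2.3]{KM},
\begin{equation}\label{eq:KM}
\{\theta:\bL(\theta)\ls p\}\simeq p\,Z_p(\mu)^\circ\qquad(p\gr1).
\end{equation}

From now on $\mu$ is regular. Then $0\ls\bL(\theta)\ls C_0|\theta|^2$. The potential $\varphi$ is smooth on $\R^n$, it satisfies $b^{-1}I\ls\tau\ls a^{-1}I$, and $\nabla\varphi$ is a diffeomorphism of $\R^n$ (see \cite[Section 2]{EM} and the references there). The change of variables formula reads
\begin{equation}\label{eq:MA}
\log\det\tau(y)=V(\nabla\varphi(y))-\varphi(y).
\end{equation}
Since $\tau$ is bounded, $\Delta$ and its derivatives of order at most two are bounded when $\theta$ stays in a bounded set.

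\subsection{Basic tools and relations}

In the variable $y$, the process (\ref{eq:OU}) is a diffusion $(Y_t)$ with generator and carr\'e du champ
\begin{equation*}
\cL u={\rm div}_m(\tau^{-1}\nabla u)=\tr(\tau^{-1}D^2u)-\langle\nabla V(\nabla\varphi),\nabla u\rangle,
\qquad\Gamma(u,v)=\langle\tau^{-1}\nabla u,\nabla v\rangle,
\end{equation*}
where ${\rm div}_mZ={\rm div}Z-\langle\nabla\varphi,Z\rangle$. Differentiating (\ref{eq:MA}) gives $\cL\nabla\varphi=-\nabla\varphi$, so that
\begin{equation}\label{eq:linear}
\E[X_t\,|\,X_0]=e^{-t}X_0 .
\end{equation}
From (\ref{eq:OU}) and the bounds on $\tau$ we also have $\E_z|Y_s|\ls C_0(1+|z|)$ for all $s\gr0$, where $\E_z$ refers to the process started at $z$. A cutoff argument shows that
\begin{equation}\label{eq:div}
\int{\rm div}_mZ\,dm=0
\end{equation}
for every bounded $C^1$ vector field $Z$ with ${\rm div}_mZ\in L_1(m)$.

The operator $\cL$ is the Laplacian of the complete weighted manifold $(\R^n,\tau,m)$. Hence it is essentially self-adjoint on $C_c^\infty$, and its heat kernel $p_s(z,\cdot)$ depends smoothly on $(s,z)\in(0,\infty)\times\R^n$ as an element of $L_2(m)$ (see \cite{Gr}). Kolesnikov \cite{Ko} showed that the Bakry--\'Emery curvature of this manifold is at least $1/2$; see also \cite[Section 3]{EM}. We use this through the derivative formula for the heat semigroup (see \cite[Chapter 2]{Wa}). It provides, for every $z$ and $s>0$, a random matrix $W_s$, the damped parallel transport along $Y$, such that
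\begin{equation}\label{eq:Bismut}
\|W_s\|_{\rm op}\ls e^{-s/2},\qquad
\tau(z)^{-1/2}\nabla P_su(z)=\E_z\bigl[W_s^T\,\tau(Y_s)^{-1/2}\nabla u(Y_s)\bigr]
\end{equation}
for every smooth bounded $u$ with bounded gradient. The matrix $W_s$ does not depend on $u$.

\medskip

Our last tool is the transport inequality for the Bregman cost
\begin{equation*}
D(y,y'):=\varphi(y)-\varphi(y')-\langle\nabla\varphi(y'),y-y'\rangle .
\end{equation*}
It is due to Cordero-Erausquin \cite{CE}, and in dual form it goes back to Bobkov and Ledoux \cite{BL}. It states that, for every probability measure $\rho$,
\begin{equation*}
\inf\bigl\{\E\,D(Y,Y'):Y\sim\rho,\ Y'\sim m\bigr\}\ls H(\rho|m).
\end{equation*}
Given $\nu$ with $H(\nu|\mu)<\infty$, let $\rho$ be its image under $(\nabla\varphi)^{-1}$. Then $H(\rho|m)=H(\nu|\mu)$, and $\rho$ has a finite second moment. If $x'=\nabla\varphi(y')$, then $D(y,y')=\varphi(y)+\varphi^*(x')-\langle y,x'\rangle$. Thus the infimum is attained by $X'=\nabla\chi(Y)$, where $\nabla\chi$ is the Brenier map from $\rho$ to $\mu$. The map in Theorem \ref{th:main} is
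\begin{equation*}
S:=\nabla\chi\circ(\nabla\varphi)^{-1}.
\end{equation*}
With $X=\nabla\varphi(Y)\sim\nu$ and $X'=S(X)=\nabla\varphi(Y')$ we therefore have
\begin{equation}\label{eq:CE}
\E\,D(Y,Y')\ls H(\nu|\mu).
\end{equation}

\section{Proof of Theorem \ref{th:main}}

We begin with an inequality for determinants. It is the reason for using both points $y+\theta$ and $y-\theta$: each of the two factors below can be smaller than $1$.

\begin{lemma}\label{lem:det}
Let $N,R$ be $n\times n$ matrices with $\|R\|_{\rm op}\ls1/2$, and set
\begin{equation*}
M_\pm:=I+NN^T\pm(RN^T+NR^T).
\end{equation*}
Then $M_+$ and $M_-$ are positive definite, and $\det M_+\det M_-\gr1$.
\end{lemma}

\begin{proof}
Put $G=(I+NN^T)^{-1/2}$ and $K=G(RN^T+NR^T)G$, so that $GM_\pm G=I\pm K$. For a unit vector $u$,
\begin{equation*}
|\langle Ku,u\rangle|=2|\langle R^TGu,N^TGu\rangle|\ls|Gu|\,|N^TGu|\ls\tfrac12\bigl(|Gu|^2+|N^TGu|^2\bigr)=\tfrac12 .
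\end{equation*}
Hence $\|K\|_{\rm op}\ls1/2$, which gives the first claim. Since $\|G\|_{\rm op}\ls1$, we also have $\|K\|_{\rm HS}\ls\|GN\|_{\rm HS}$. Now use $\log(1-q)\gr-2q$ for $0\ls q\ls1/4$, and $q/(1+q)\ls\log(1+q)$ for $q\gr0$, to get
\begin{equation*}
\log\det(I-K^2)\gr-2\|K\|_{\rm HS}^2\gr-2\tr\bigl(NN^T(I+NN^T)^{-1}\bigr)\gr-2\log\det(I+NN^T).
\end{equation*}
As $\det M_+\det M_-=\det(I+NN^T)^2\det(I-K^2)$, the lemma follows.
\end{proof}

For $\lambda>0$, $y\in\R^n$ and $\omega=(\theta,w)\in\R^n\times\R$, define
\begin{equation*}
\Phi_\lambda(y,\omega):=\exp\bigl(\lambda\Delta(y,\theta)-w\bigr).
\end{equation*}
Given an $(n+1)\times n$ matrix $B$ and an $n\times n$ matrix $R$, consider the operator
\begin{equation}\label{eq:A}
\cA_{B,R}\Phi:=\cL\Phi+2\tr\bigl(\tau(y)^{-1/2}RB^T\,D^2_{\omega y}\Phi\bigr)+\tr\bigl(BB^TD^2_{\omega\omega}\Phi\bigr).
\end{equation}
Here $\cL$ acts on $y$, and $(D^2_{\omega y}\Phi)_{ki}=\partial_{\omega_k}\partial_{y_i}\Phi$. This is the generator of a pair in which $y$ follows the diffusion, $\omega$ is a martingale, and $R$ is the correlation between their driving noises.

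\begin{lemma}\label{lem:sub}
If $\|R\|_{\rm op}\ls1/2$, then for every $B$ and at every point
\begin{equation*}
\cA_{B,R}\Phi_\lambda+\lambda\,\partial_\lambda\Phi_\lambda\gr0 .
\end{equation*}
\end{lemma}

\begin{proof}
Write $\cA=\cA_{B,R}$, $\tau=\tau(y)$, $\tau_\pm=\tau(y\pm\theta)$, $x=\nabla\varphi(y)$ and $x_\pm=\nabla\varphi(y\pm\theta)$. Let $B_0$ consist of the first $n$ rows of $B$, and let $M_\pm$ be the matrices of Lemma \ref{lem:det} for $N=\tau^{1/2}B_0$. By (\ref{eq:A}),
\begin{equation*}
\cA\bigl[\varphi(y\pm\theta)-\varphi(y)\bigr]
=\tr\bigl(\tau_\pm\,\tau^{-1/2}M_\pm\tau^{-1/2}\bigr)-n-\langle\nabla V(x),x_\pm-x\rangle .
\end{equation*}
By (\ref{eq:AMGM}) and (\ref{eq:MA}), the right-hand side is at least
\begin{equation*}
\log\det M_\pm+\bigl[V(x_\pm)-V(x)-\langle\nabla V(x),x_\pm-x\rangle\bigr]-\bigl[\varphi(y\pm\theta)-\varphi(y)\bigr].
\end{equation*}
The first bracket is non-negative because $V$ is convex. Adding the two inequalities and using Lemma \ref{lem:det}, we obtain
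\begin{equation*}
\cA\Delta\gr-\Delta .
\end{equation*}
The matrix of second-order coefficients of $\cA$ is
\begin{equation*}
\begin{pmatrix}\tau^{-1/2}&0\\0&B\end{pmatrix}
\begin{pmatrix}I&R\\R^T&I\end{pmatrix}
\begin{pmatrix}\tau^{-1/2}&0\\0&B^T\end{pmatrix},
\end{equation*}
which is positive semi-definite. So $\cA e^U\gr e^U\cA U$ for every smooth $U$. Since $\cA w=0$, it follows that $\cA\Phi_\lambda\gr-\lambda\Delta\,\Phi_\lambda=-\lambda\,\partial_\lambda\Phi_\lambda$.
\end{proof}

We can now move from the diagonal $\{y=z\}$ to the product measure $m\otimes m$.

\medskip

\noindent{\bf Proof of Theorem \ref{th:dec}.} Put $F=(\Theta,g):\R^n\to\R^{n+1}$. We may assume that $F$ is smooth and compactly supported. Indeed, a bounded $F$ is an almost everywhere limit of uniformly bounded fields of this kind, and both sides of (\ref{eq:dec}) pass to the limit by dominated convergence. Then the fields $F_r:=P_rF$, their gradients, and $\cL F_r=P_r\cL F$ are bounded uniformly in $r\gr0$. Define
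\begin{equation*}
\Psi(z,\omega):=\E_z\Phi_\lambda(Y_s,\omega),\qquad
u(\lambda,s,r):=\int\Psi\bigl(z,F_r(z)\bigr)\,dm(z).
\end{equation*}
The left-hand side of (\ref{eq:dec}) is $u(t/(4e),0,t)$.

For $\lambda$ and $\omega$ in bounded sets, $\Phi_\lambda$ has bounded derivatives up to order two, and $|\cL\Phi_\lambda|\ls C_0(1+|y|)$. By the facts in Section 2.2, for $s>0$ the function $\Psi$ is $C^2$ in $(z,\omega)$, its derivatives $\nabla_z\Psi$, $\nabla_\omega\Psi$, $D^2_{\omega z}\Psi$ and $D^2_{\omega\omega}\Psi$ are bounded, and
\begin{equation*}
\partial_s\Psi=\cL\Psi=\E_z\cL\Phi_\lambda(Y_s,\omega)
\end{equation*}
is bounded by $C_0(1+|z|)$. Hence $u$ is continuous for $s\gr0$ and is $C^1$ for $s,r>0$. Moreover, by (\ref{eq:Bismut}) and the invariance of $m$,
\begin{equation*}
\Bigl|\Psi(z,\omega)-\int\Phi_\lambda(y,\omega)\,dm(y)\Bigr|\ls C_0e^{-s/2}(1+|z|).
\end{equation*}
So the right-hand side of (\ref{eq:dec}) is the limit of $u$ as $(\lambda,s,r)\to(1,\infty,0)$.

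\smallskip

\noindent\emph{The derivatives of $u$.} Let $F_{r,k}$ be the coordinates of $F_r$, and set
\begin{equation*}
\alpha=\int\cL\Psi\,dm,\qquad
\beta=\int\sum_k\Gamma(\partial_{\omega_k}\Psi,F_{r,k})\,dm,\qquad
\gamma=\int\sum_{k,l}\partial_{\omega_k}\partial_{\omega_l}\Psi\;\Gamma(F_{r,k},F_{r,l})\,dm .
\end{equation*}
In these formulas $\Psi$ is first differentiated with $z$ and $\omega$ as independent variables, and then evaluated at $\omega=F_r(z)$. Apply (\ref{eq:div}) to the two bounded vector fields
\begin{equation*}
\tau^{-1}(\nabla_z\Psi)(z,F_r(z))\qquad\hbox{and}\qquad
\sum_k(\partial_{\omega_k}\Psi)(z,F_r(z))\,\tau^{-1}\nabla F_{r,k}.
\end{equation*}
The first gives $\alpha+\beta=0$. The second gives $\int\langle\nabla_\omega\Psi,\cL F_r\rangle\,dm+\beta+\gamma=0$. Therefore
\begin{equation}\label{eq:partials}
\partial_su=\alpha=-\beta,\qquad\partial_ru=-\beta-\gamma .
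\end{equation}
Let $J=J(z):=DF_r(z)\,\tau(z)^{-1/2}$, so that $\Gamma(F_{r,k},F_{r,l})=(JJ^T)_{kl}$. Applying (\ref{eq:Bismut}) to the functions $\partial_{\omega_k}\Phi_\lambda(\cdot,\omega)$, we get
\begin{equation}\label{eq:betagamma}
\beta=\int\E_z\tr\bigl(\tau(Y_s)^{-1/2}W_sJ^T\,D^2_{\omega y}\Phi_\lambda\bigr)dm(z),
\qquad
\gamma=\int\E_z\tr\bigl(JJ^TD^2_{\omega\omega}\Phi_\lambda\bigr)dm(z).
\end{equation}
Here and below, $\Phi_\lambda$ and its derivatives are evaluated at $(Y_s,F_r(z))$.

\smallskip

\noindent\emph{The first part of the path.} Let $T=\log(4/t)$. For $0\ls\sigma\ls T$ take
\begin{equation*}
\lambda=\frac{t}{4e}\,e^\sigma,\qquad s=\sigma,\qquad r=t .
\end{equation*}
By (\ref{eq:partials}) and Lemma \ref{lem:sub} with $B=0$ and $R=0$,
\begin{equation*}
\frac{du}{d\sigma}=\int\E_z\bigl[\lambda\partial_\lambda\Phi_\lambda+\cL\Phi_\lambda\bigr]dm(z)\gr0 .
\end{equation*}
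Thus $u(t/(4e),0,t)\ls u(e^{-1},T,t)$.

\smallskip

\noindent\emph{The second part of the path.} For $0\ls\sigma<1$ take
\begin{equation*}
\lambda=e^{\sigma-1},\qquad s=T-2\log(1-\sigma),\qquad r=t(1-\sigma).
\end{equation*}
Then $ds/d\sigma=2/(1-\sigma)=\sqrt t\,e^{s/2}$. Write $ds/d\sigma=1+t+\eta$. Since $t\ls1$, we have $0\ls\eta\ls\sqrt t\,e^{s/2}$. By (\ref{eq:partials}),
\begin{equation*}
\frac{du}{d\sigma}=\lambda\partial_\lambda u+(1+t+\eta)\alpha+t(\beta+\gamma)
=\lambda\partial_\lambda u+\alpha-\eta\beta+t\gamma .
\end{equation*}
Comparing (\ref{eq:betagamma}) with (\ref{eq:A}), we see that
\begin{equation*}
\frac{du}{d\sigma}=\int\E_z\bigl[\lambda\partial_\lambda\Phi_\lambda+\cA_{B,R}\Phi_\lambda\bigr]dm(z),
\qquad B=\sqrt t\,J,\quad R=-\frac{\eta}{2\sqrt t}\,W_s .
\end{equation*}
By (\ref{eq:Bismut}), $\|R\|_{\rm op}\ls1/2$. Lemma \ref{lem:sub} is a pointwise inequality, so it applies to these random matrices and shows that $du/d\sigma\gr0$. Finally, $(\lambda,s,r)\to(1,\infty,0)$ as $\sigma\to1$, and (\ref{eq:dec}) follows.
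$\hfill\square$

\bigskip

Once the direction is independent of the point, the logarithmic Laplace transform enters through a simple change of variables.

\begin{lemma}\label{lem:fixed}
For every $\theta\in\R^n$ we have $\displaystyle\int e^{\Delta(y,\theta)}\,dm(y)\ls e^{\bL(3\theta)}$.
\end{lemma}

\begin{proof}
Let $G_\theta(y)=\varphi(y+\theta)-\varphi(y)$. By convexity, $G_\theta(y)\ls\langle\theta,\nabla\varphi(y+\theta)\rangle$. Hence
\begin{equation*}
\int e^{2G_\theta}dm=\int e^{3G_\theta(y)}e^{-\varphi(y+\theta)}dy
\ls\int e^{3\langle\theta,\nabla\varphi(y+\theta)\rangle}e^{-\varphi(y+\theta)}dy=e^{\Lambda_\mu(3\theta)}.
\end{equation*}
Since $\Delta(\cdot,\theta)=G_\theta+G_{-\theta}$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:main}.} Let $X,X',Y,Y'$ be as in (\ref{eq:CE}), and write
\begin{equation*}
H=H(\nu|\mu),\qquad\kappa=\frac{t}{4e},\qquad v_t=\E[X-X'\,|\,X_t].
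\end{equation*}
For every $\theta$, convexity gives $\varphi(Y-\theta)\gr\varphi(Y')+\langle X',Y-\theta-Y'\rangle$ and $\varphi(Y+\theta)\gr\varphi(Y)+\langle X,\theta\rangle$. Adding these, we get
\begin{equation}\label{eq:Young}
\langle\theta,X-X'\rangle\ls D(Y,Y')+\Delta(Y,\theta).
\end{equation}

Let $\xi:\R^n\to\R^n$ be bounded and measurable. Apply Theorem \ref{th:dec} with $\Theta=\xi/3$ and $g=\bL(\xi)$. By Lemma \ref{lem:fixed}, the right-hand side of (\ref{eq:dec}) is at most $1$, so (\ref{eq:Gibbs}) yields
\begin{equation}\label{eq:height}
\kappa\,\E\,\Delta\bigl(Y,P_t\Theta(Y)\bigr)\ls H+\E\,\bL(\xi(X_t)).
\end{equation}
Since $X-X'$ is a function of $X$,
\begin{equation*}
\tfrac13\,\E\langle\xi(X_t),v_t\rangle=\E\langle\Theta(X_t),X-X'\rangle=\E\langle P_t\Theta(X),X-X'\rangle .
\end{equation*}
We bound the last expression using (\ref{eq:Young}), (\ref{eq:CE}) and (\ref{eq:height}), and arrive at
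\begin{equation*}
\E\Bigl[\bigl\langle\xi(X_t),\tfrac{\kappa}{3}v_t\bigr\rangle-\bL(\xi(X_t))\Bigr]\ls(1+\kappa)H .
\end{equation*}
The vector $v_t$ is a function of $X_t$. So we may choose $\xi$ to maximise the integrand over a finite set of vectors containing $0$, and then let these sets increase to a dense subset of $\R^n$. By monotone convergence,
\begin{equation*}
\E\,\bL^*\bigl(\tfrac\kappa3v_t\bigr)\ls(1+\kappa)H .
\end{equation*}
The function $\bL^*$ is non-negative, convex, and zero at the origin. Moreover,
\begin{equation*}
\frac{\kappa}{3(1+\kappa)}=\frac{t}{3(4e+t)}\gr\frac t{36}.
\end{equation*}
This proves (\ref{eq:main}).

Finally, by (\ref{eq:KM}), every $v\in\R^n$ satisfies
\begin{equation*}
p\,\|v\|_{Z_p(\mu)}\ls C\sup\{\langle\theta,v\rangle:\bL(\theta)\ls p\}\ls C\bigl(p+\bL^*(v)\bigr).
\end{equation*}
Taking $v=tv_t/36$ gives (\ref{eq:mainZp}).
$\hfill\square$

\section{Further remarks}

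The map $S$ was chosen for its behaviour in the variable $y$. Its derivative has positive eigenvalues, so it is also compatible with the convexity of $V$ in the variable $x$. This gives the logarithmic Sobolev inequality, by the usual transport argument.

\medskip

\noindent{\bf Proof of Proposition \ref{prop:LSI}.} Keep the notation of the last proof. The Monge--Amp\`ere equation for $\nabla\chi$ holds almost everywhere, with the Hessian understood in the sense of Alexandrov (see \cite[Chapter 4]{Vi}). With $DS:=(D^2\chi)\,\tau^{-1}$, it reads $e^{f-V}=e^{-V\circ S}\det DS$. By the convexity of $V$ and (\ref{eq:AMGM}),
\begin{equation*}
H=\E f(X)\ls\E\bigl[\langle\nabla V(X),X-X'\rangle+\tr DS(X)-n\bigr].
\end{equation*}
The distributional Hessian of $\chi$ is a positive semi-definite measure. Hence the distributional divergence of $S$ is a non-negative measure, whose absolutely continuous part is $\tr DS$. Integrating by parts against cutoffs of $e^{f-V}$, and using that $S$ and $\nabla V-\nabla f$ belong to $L_2(\nu)$, we get
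\begin{equation*}
\E\tr DS(X)\ls\E\langle(\nabla V-\nabla f)(X),X'\rangle,\qquad n=\E\langle(\nabla V-\nabla f)(X),X\rangle .
\end{equation*}
Therefore, with $\zeta=\nabla f-P_t\nabla f$,
\begin{equation*}
H\ls\E\langle\nabla f(X),X-X'\rangle=\E\langle\nabla f(X_t),v_t\rangle+\E\langle\zeta(X),X-X'\rangle .
\end{equation*}
By Young's inequality and (\ref{eq:main}), the first term is at most $\frac14\E\,\bL\bigl(\frac{144}{t}\nabla f(X_t)\bigr)+\frac14H$. By (\ref{eq:Young}) and (\ref{eq:CE}), the second is at most $\frac14\E\,\Delta(Y,4\zeta(X))+\frac14H$. Since $H<\infty$, the proposition follows.
$\hfill\square$

\bigskip

Next, we check that Theorem \ref{th:main} contains the thin-shell theorem. Let $\mu$ be regular and isotropic, and let $Q(x)=\frac12\langle Mx,x\rangle$ with $M$ positive semi-definite. Take $\nu=(1+\varepsilon h)\mu$, where $h$ is bounded, $\int h\,d\mu=0$ and $\int h^2d\mu\ls1$, so that $H(\nu|\mu)\ls\varepsilon^2$. By the convexity of $Q$ and (\ref{eq:linear}),
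\begin{equation*}
\varepsilon\int hQ\,d\mu\ls\E\langle MX,X-X'\rangle=e\,\E\langle MX_1,v_1\rangle .
\end{equation*}
Multiply by $\lambda\varepsilon$, where $\lambda>0$, and apply Young's inequality and (\ref{eq:main}) with $t=1$:
\begin{equation*}
\lambda\varepsilon^2\int hQ\,d\mu\ls\varepsilon^2+\E\,\bL(36e\lambda\varepsilon MX_1).
\end{equation*}
Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives $\lambda\int hQ\,d\mu\ls1+\frac12(36e\lambda)^2\|M\|_{\rm HS}^2$. Optimising in $\lambda$ and $h$, we obtain ${\rm Var}_\mu\langle Mx,x\rangle\ls C\|M\|_{\rm HS}^2$. This bound is known, with better constants, from \cite{CK} and \cite{Le}. Here it comes from just one noise level, an infinitesimal perturbation and a linear test field.

\medskip

We end with the dependence on $t$. For isotropic $\mu$ we have $\int\tau\,dm=I$. Replacing $\Theta$ by $\varepsilon\Theta$ in (\ref{eq:dec}), with $g=0$, and letting $\varepsilon\to0$, we find
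\begin{equation}\label{eq:lin}
\int\langle\tau P_t\Theta,P_t\Theta\rangle\,dm\ls\frac{4e}{t}\int|\Theta|^2dm .
\end{equation}
With another constant, this also follows from the key inequality of \cite{EM}. The order $1/t$ is attained by the centered exponential measure on the line, a limiting case in which everything is explicit. There $\tau=x+1$ has the standard exponential distribution and $P_t$ is the Laguerre semigroup. For $\Theta=e^{q\tau}$ with $0<q<1/2$, the two integrals in (\ref{eq:lin}) are $(1-q(1+e^{-t}))^{-2}$ and $(1-2q)^{-1}$. When $2q=e^{-t}$, their ratio is at least $2/(9t)$.

So one should not expect to remove the factor $t$ from Theorem \ref{th:main} by sharpening Theorem \ref{th:dec}. In the proof of Theorem \ref{th:main}, the only estimate on the coupling that we used is (\ref{eq:CE}). To obtain (\ref{eq:conj}) along these lines, one would need a coupling for which the remainder $X-X'-v_t$ is also bounded in the norm of $Z_p(\mu)$, for some fixed $t$. We do not know how to construct one.

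\end{document}
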